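\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\def\Co{\mathbb C}
\def\Ro{\mathbb R}
\def\Zo{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}[1]{\mathcal{#1}}

\newcounter{stmcounter}[section]
\renewcommand{\thestmcounter}{\thesection.\arabic{stmcounter}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{probl}{Problem}
\newtheorem{cor}[stmcounter]{Corollary}
\newtheorem{prop}[stmcounter]{Proposition}
\newtheorem{lem}[stmcounter]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[stmcounter]{Definition}
\theoremstyle{remark}
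\newtheorem{rem}[stmcounter]{Remark}
\newtheorem{con}[stmcounter]{Construction}

\begin{document}

\title{Universality of isospectral matrix manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{isospectral Hermitian matrices, sparse matrices, torus action, cluster-permutohedron, flag variety, fundamental group, universality}
\subjclass[2020]{Primary: 57S12, 14M15, 15A18. Secondary: 14P25, 55P15, 58E05, 05C50}

\begin{abstract}
The Hermitian matrices with spectrum $\lambda$ and zero pattern given by a graph $\Gamma$ form, for generic $\lambda$, a torus-invariant submanifold $M_{\Gamma,\lambda}$ of the flag variety $\Fl_n$. We prove that the topology of these manifolds is universal. For every finite connected complex $K$ and every $d$, some $M_{\Gamma,\lambda}$ has the homotopy type of $K\times\Fl_n$ through degree $d$. After one eigenvalue is changed, the same graph gives the homotopy type of $\Fl_n$ in this range, while the face poset of the action stays the same. In particular, every finitely presented group is the fundamental group of an isospectral matrix manifold, and simple connectivity of these manifolds is undecidable. For trees, where the action has complexity zero, we prove a stable version: every finite complex has an iterated suspension which is a homotopy retract of the isospectral manifold of a tree of diameter four.
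\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Fix a connected simple graph $\Gamma$ on $n$ vertices and a list $\lambda$ of $n$ distinct real numbers. This paper compares two objects attached to these data.
\begin{enumerate}
\item The space $M_{\Gamma,\lambda}$ of Hermitian matrices with spectrum $\lambda$ whose off-diagonal entries vanish outside the edges of $\Gamma$. It has an inclusion $\iota$ into the variety $\Fl_n$ of full flags in $\Co^n$ and an action of the diagonal torus $T$. For generic $\lambda$ it is a smooth closed manifold, called an \emph{isospectral matrix manifold}.
\item The face poset of this action. Ayzenberg and Buchstaber~\cite{ABcluster} identified it with the \emph{cluster-permutohedron} $\Cl_\Gamma$, a finite poset built from $\Gamma$ alone.
\end{enumerate}
The basic problem of the subject is to describe the topology of the first object, and to find out how much of it can be read from the second.

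The known answers are combinatorial. For paths~\cite{Tomei}, and more generally for indifference graphs~\cite{ABhess}, the manifold does not depend on $\lambda$ and has no odd cohomology. Ayzenberg and Sorokin~\cite{AS} showed that no other graph gives an equivariantly formal manifold. For stars, $M_{\Gamma,\lambda}$ is again independent of $\lambda$, and its orbit space is homotopy equivalent to a subcomplex of a permutohedron~\cite{ABarrow}. In~\cite[Sec.~2]{ABarrow} it was asked whether, for every graph, $M_{\Gamma,\lambda}$ is smooth and its smooth type is independent of $\lambda$. Ayzenberg~\cite{Aperiodic} found that cycles have exceptional spectra at which the space is singular. Still, every smooth isospectral manifold of the $n$-cycle has fundamental group $\Zo^{n-3}$.

We show that general graphs behave very differently. Call a map a \emph{$d$-equivalence} if it is bijective on path components and induces isomorphisms on $\pi_i$ for $1\leqslant i\leqslant d$ at all base points.

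\begin{thm}\label{thmMain}
Let $K$ be a finite connected simplicial complex and let $d\geqslant1$. There exist a number $L>1$ and, for every sufficiently large $n$, a connected graph $\Gamma$ on $n$ vertices with the following properties.
\begin{enumerate}
\item If $\lambda$ is within $1/4$ of $(1,2,\ldots,n-1,Ln)$ in each coordinate, then there is a $T$-invariant map $\rho\colon M_{\Gamma,\lambda}\to K$ such that
\[
(\rho,\iota)\colon M_{\Gamma,\lambda}\to K\times\Fl_n
\]
is a $d$-equivalence.
\item If $\lambda$ is within $1/4$ of $(1,2,\ldots,n-1,n)$ in each coordinate, then $\iota\colon M_{\Gamma,\lambda}\to\Fl_n$ is a $d$-equivalence.
\item Both statements also hold for the twin $M'_{\Gamma,\lambda}$, the analogue of a regular semisimple Hessenberg variety (see Construction~\ref{conTwins}).
\end{enumerate}
\end{thm}

The two sets of spectra are open, so they contain generic ones. Since $\Fl_n$ is simply connected, we obtain the first part of the next statement. The second part comes from the effectivity of the proof.

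\begin{cor}\label{corGroups}\hfill
\begin{enumerate}
\item For every finitely presented group $\Pi$ there are a graph $\Gamma$ and generic spectra $\lambda,\lambda'$ such that $M_{\Gamma,\lambda}$ and $M_{\Gamma,\lambda'}$ are connected, $\pi_1(M_{\Gamma,\lambda})\cong\Pi$, and $\pi_1(M_{\Gamma,\lambda'})=1$.
\item No algorithm decides, given a graph $\Gamma$ and a generic rational spectrum $\lambda$, whether $M_{\Gamma,\lambda}$ is simply connected.
\end{enumerate}
\end{cor}

Thus independence of the spectrum fails even among smooth isospectral spaces, and even up to homotopy. The two manifolds in the first part have the same face poset and the same tangent weights.

The graphs in Theorem~\ref{thmMain} are dense. At the opposite extreme are trees, for which cluster-permutohedra were first introduced~\cite{ABarrow}. Here the effectively acting torus has half the dimension of the manifold, which is the classical setting of toric topology. Universality persists in this setting, up to suspension. Recall that $X$ is a \emph{homotopy retract} of $M$ if there are maps $X\to M\to X$ whose composite is homotopic to the identity.

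\begin{thm}\label{thmTrees}\hfill
\begin{enumerate}
\item If $\Gamma$ is a tree, then $M_{\Gamma,\lambda}$ is connected for every simple spectrum $\lambda$.
\item For every $m$ there exist a tree $\Gamma$ of diameter four and an integer $q$ with the following property. For each nonempty simplicial complex $K$ on at most $m$ vertices, the suspension $\Sigma^qK$ is a homotopy retract of $M_{\Gamma,\lambda}$ for all $\lambda$ in some nonempty open set.
\end{enumerate}
\end{thm}

In particular, every finite abelian group is a direct summand in the integral homology of the isospectral manifold of a tree. The first item answers, for trees, the connectivity question left open in~\cite[Sec.~2.4]{ABcluster}.

These results are in the tradition of the universality theorems of Mn\"{e}v~\cite{Mnev} and Kapovich--Millson~\cite{KM}. For abstract torus actions, it is known that every finitely presented group is the fundamental group of a torus manifold~\cite{Wiemeler}, and that a GKM graph does not determine a homotopy type~\cite{GKZ}. In our situation the manifold cannot be modified by hand, since the only data are a graph and a spectrum. In the inverse eigenvalue problem for trees, Fallat et al.~\cite{Fallat} found that prescribed multiplicities can force nonlinear relations between eigenvalues. Theorem~\ref{thmTrees} concerns simple spectra, where existence of matrices is automatic and the question is the shape of the set they form.

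The idea behind Theorem~\ref{thmMain} is as follows. A rank one matrix $vv^*$ has the zero pattern of $\Gamma$ exactly when $v$ is supported on a clique. So, if one eigenvalue dominates the others, its eigenvector defines a map from $M_{\Gamma,\lambda}$ to the clique complex of $\Gamma$. The difficulty is to show that the other eigenvalues contribute only the flag variety in low degrees. We do this by a lower bound for Morse indices, as in Bott's proof of periodicity~\cite[\S22]{Milnor}. As in Agrachev's theory of quadratic maps~\cite{Agrachev}, the Hessians are governed by Lagrange multipliers. Here the multipliers form a matrix polynomial, and critical points of bounded index would give, in the limit, a polynomial that is positive semidefinite on an interval. A monotonicity argument excludes such polynomials.

Section~\ref{secDefs} collects definitions and the standard results that we use. Theorem~\ref{thmMain} and Corollary~\ref{corGroups} are proved in Section~\ref{secProof}. Section~\ref{secTrees}, which is independent of Section~\ref{secProof}, contains the proof of Theorem~\ref{thmTrees} and two open problems.

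\section{Definitions}\label{secDefs}

\subsection{Isospectral matrix manifolds and their twins}

For a graph $\Gamma$, let $M_\Gamma$ be the real vector space of \emph{$\Gamma$-shaped} matrices: the Hermitian matrices $(a_{xy})$, indexed by vertices, with $a_{xy}=0$ whenever $x,y$ are distinct and non-adjacent. Hermitian matrices carry the inner product $\tr(AB)$ with norm $|\cdot|$. We write $\pi_\Gamma$ for the orthogonal projection onto $M_\Gamma^\perp$. All matrices in $M_\Gamma^\perp$ have zero diagonal. The notation $A\succeq0$ means that $A$ is positive semidefinite.

A simple spectrum is \emph{generic} if it is a regular value of the map which sends a $\Gamma$-shaped matrix to its ordered list of eigenvalues. This map is proper, so generic spectra form an open dense set by Sard's theorem.

\begin{con}\label{conTwins}
For a simple spectrum $\lambda$ put $\Lambda=\diag(\lambda_1,\ldots,\lambda_n)$ and
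\[
Z_{\Gamma,\lambda}=\{U\in U(n)\mid U^*\Lambda U\in M_\Gamma\}.
\]
The torus $T$ acts freely on this set from either side. The map $U\mapsto U^*\Lambda U$ identifies $M_{\Gamma,\lambda}$ with $T\backslash Z_{\Gamma,\lambda}\subset T\backslash U(n)\cong\Fl_n$. The \emph{twin}~\cite{ABhess,ABcluster} is $M'_{\Gamma,\lambda}=Z_{\Gamma,\lambda}/T\subset U(n)/T\cong\Fl_n$. Applying an invertible affine function to all eigenvalues does not change $Z_{\Gamma,\lambda}$.
\end{con}

\subsection{Connectivity of maps}

We use the basic facts of semialgebraic geometry~\cite{BCR}: triangulation, finiteness of the set of critical values, the curve selection lemma, and Tarski's decision procedure. The Stiefel manifold $V_r(\Co^N)$ of orthonormal $r$-frames is $2(N-r)$-connected.

The next statement is a special case of Smale's Vietoris theorem~\cite{Smale}. Its local hypotheses hold because semialgebraic sets are locally contractible.

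\begin{prop}[\cite{Smale}]\label{propSmale}
A continuous semialgebraic surjection of compact semialgebraic sets with $d$-connected fibers is a $d$-equivalence.
\end{prop}

The \emph{index} of a critical point, degenerate or not, is the number of negative eigenvalues of the Hessian.

\begin{lem}\label{lemMorse}
Let $f\geqslant0$ be a polynomial function on a compact real algebraic manifold, and let $c>0$. If all critical points with $0<f<c$ have index at least $d+2$, then $f^{-1}(0)\hookrightarrow\{f<c\}$ is a $d$-equivalence.
\end{lem}

\begin{proof}
For small $c_0>0$ the inclusion $f^{-1}(0)\subset\{f\leqslant c_0\}$ is a homotopy equivalence~\cite{Durfee}. There are finitely many critical values, so $\{f\leqslant c_1\}\subset\{f<c\}$ is a homotopy equivalence for $c_1$ slightly below $c$. We take $c_0$ and $c_1$ regular. On $f^{-1}[c_0,c_1]$ replace $f$ by a $C^2$-close Morse function equal to $f$ near the boundary. Its critical points are close to those of $f$, so their indices are at least $d+2$, see~\cite[\S22]{Milnor}. Hence, up to homotopy, $\{f\leqslant c_1\}$ is obtained from $\{f\leqslant c_0\}$ by attaching cells of dimension at least $d+2$.
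\end{proof}

\subsection{Spectral data of a star}

\begin{con}\label{conStar}
Let $A$ be a matrix shaped by a rooted tree, with simple spectrum $\nu_1<\cdots<\nu_k$. The diagonal entry of $(z-A)^{-1}$ at the root has the form
\[
\ca{G}(z)=\sum\nolimits_p\frac{w_p}{z-\nu_p},\qquad w_p\geqslant0,\quad\sum\nolimits_pw_p=1.
\]
The \emph{weight} $w_p$ is the squared modulus of the root coordinate of the $p$-th unit eigenvector.

Let the tree be a star rooted at its center. Consider the matrices with entries $b_j>0$ on the edges, $a_0$ at the center, and $a_1<\cdots<a_{k-1}$ at the leaves. Then
\begin{equation}\label{eqStar}
\ca{G}(z)=\Bigl(z-a_0-\sum_{j=1}^{k-1}\frac{b_j^2}{z-a_j}\Bigr)^{-1}=\frac{\prod_{j=1}^{k-1}(z-a_j)}{\prod_{p=1}^k(z-\nu_p)}.
\end{equation}
Expanding $\ca{G}$ and $1/\ca{G}$ in partial fractions gives the following classical facts, cf.~\cite[Sec.~4]{ABarrow}. The eigenvalues, together with positive weights of sum $1$, are global smooth coordinates on this set of matrices. For fixed eigenvalues, the numbers $a_j\in(\nu_j,\nu_{j+1})$ may be used as coordinates instead of the weights. If $\theta\in(\nu_j,\nu_{j+1})$, then $\ca{G}(\theta)$ is the product of $a_j-\theta$ and a positive smooth function of the weights.
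\end{con}

\section{The proof of Theorem~\ref{thmMain}}\label{secProof}

\subsection{The graph}

We may assume that $K$ has at least one edge. After a barycentric subdivision we may also assume that $K$ is flag, that is, its simplices are the cliques of its $1$-skeleton.

\begin{con}\label{conGraph}
Let $V_K$ be the vertex set of $K$ and let $K_0\subset K$ be a spanning tree. Put
\[
k=d+3,\qquad R=V_K\times\{1,\ldots,k\},\qquad m=|R|.
\]
Define a graph $G$ on $R$ by joining two distinct elements if their projections to $V_K$ are equal or adjacent in $K$. Define $H$ in the same way from $K_0$. For an edge $e$ of $K_0$, let $R_e\subset R$ be the set of $2k$ elements lying over its endpoints.

The graph $\Gamma$ has vertex set $R\sqcup S\sqcup S'$, where $S=\bigsqcup_eS_e$ has one part of size $3k$ for each edge $e$ of $K_0$, and $|S'|\geqslant k$. Its edges are
\begin{enumerate}
\item the edges of $G$;
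\item all pairs of vertices in $S\sqcup S'$;
\item all pairs with one vertex in $S_e$ and the other in $R_e$, for each $e$.
\end{enumerate}
This graph is connected. Its number of vertices $n$ is adjusted by the size of $S'$; the graphs $G$ and $H$ do not depend on $n$.
\end{con}

We first replace $M_{\Gamma,\lambda}$ by a space which is defined by a number of equations independent of $n$.

\begin{con}\label{conMoments}
Let $\ca{V}=V_m(\Co^n)$ be the manifold of $n\times m$ matrices $E$ with $E^*E=I$, the columns being indexed by $R$. Denote the rows of $E$ by $v_1^*,\ldots,v_n^*$ and put
\[
\mu_i=E^*\Lambda^iE=\sum\nolimits_l\lambda_l^iv_lv_l^*\quad(i=0,1,2),\qquad C=\mu_2-\mu_1^2,\qquad F=\Lambda E-E\mu_1.
\]
Then $E^*F=0$ and $F^*F=C$. Define
\[
\phi=\phi_\lambda\colon\ca{V}\to M_G^\perp\oplus M_H^\perp,\qquad\phi=(\pi_G\mu_1,\ \pi_HC),\qquad Y_\lambda=\phi^{-1}(0).
\]
The set $Y_\lambda$ is preserved by left and right multiplication by diagonal unitary matrices.
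\end{con}

The following is a special case of a theorem on chordal graphs from~\cite{AHMR}.

\begin{lem}\label{lemChordal}
Every $H$-shaped matrix $C\succeq0$ is a sum $\sum_eC_e$, where $C_e\succeq0$ is supported on $R_e\times R_e$.
\end{lem}

\begin{proof}
Take a leaf of $K_0$, with incident edge $e$, and an element $x\in R$ over this leaf. The $x$-th column $c$ of $C$ is supported on $R_e$. If $c\neq0$, then $C_{xx}>0$, and $C-cc^*/C_{xx}$ is positive semidefinite, $H$-shaped, and has zero $x$-th column. Columns which were zero remain zero. Do this for all $x$ over the leaf, delete the leaf, and continue. The last remaining block is supported on some $R_e\times R_e$.
\end{proof}

\begin{prop}\label{propReduction}
Let $\lambda$ be simple, let $X$ be a finite complex, and let $\rho\colon Y_\lambda\to X$ be a $(d+1)$-equivalence invariant under both tori. Then $\rho$ induces $T$-invariant maps from $M_{\Gamma,\lambda}$ and $M'_{\Gamma,\lambda}$ to $X$. Together with the inclusions into $\Fl_n$, they give $d$-equivalences to $X\times\Fl_n$.
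\end{prop}

\begin{proof}
Split $U\in U(n)$ into blocks of columns $(E,E_S,E_{S'})$ and put $B=E_S^*\Lambda E$. Call $B$ admissible if, for each $e$, its block $B_e$ of rows indexed by $S_e$ vanishes outside the columns $R_e$. The condition $E_{S'}^*\Lambda E=0$ is equivalent to $F=E_SB$. Hence $U\in Z_{\Gamma,\lambda}$ if and only if
\[
\mu_1\in M_G,\qquad B\text{ is admissible},\qquad F=E_SB.
\]
Let $Y^1\subset\ca{V}'=V_{m+|S|}(\Co^n)$ be the set of pairs $(E,E_S)$ satisfying these conditions. They imply $C=\sum_eB_e^*B_e\in M_H$, so $E\in Y_\lambda$. We factor the projection $Y^1\to Y_\lambda$ through the compact semialgebraic sets
\begin{align*}
Y^2&=\{(E,B)\mid E\in Y_\lambda,\ B\text{ admissible},\ B^*B=C\},\\
Y^3&=\{(E,(C_e))\mid E\in Y_\lambda,\ C_e\succeq0\text{ supported on }R_e\times R_e,\ \textstyle\sum_eC_e=C\}.
\end{align*}
The fibers of the three maps are as follows.
\begin{enumerate}
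\item A fiber of $Y^1\to Y^2$ consists of the isometric embeddings $E_S\colon\Co^S\to(\im E)^\perp$ with $E_SB=F$. Since $B^*B=F^*F$, this equation prescribes an isometry $\im B\to\im F$ and nothing else. The fiber is $V_{|S|-r}(\Co^{n-m-r})$, where $r=\rk B$. It is $2|S'|$-connected.
\item A fiber of $Y^2\to Y^3$ is given by the equations $B_e^*B_e=C_e$. It is a product of manifolds $V_{\rk C_e}(\Co^{3k})$ with $\rk C_e\leqslant2k$, so it is $2k$-connected.
\item A fiber of $Y^3\to Y_\lambda$ is convex, and it is nonempty by Lemma~\ref{lemChordal}.
\end{enumerate}
By Proposition~\ref{propSmale}, $Y^1\to Y_\lambda$ is a $(d+1)$-equivalence. The manifold $\ca{V}'$ is $(d+1)$-connected, so the map $Y^1\to X\times\ca{V}'$ is a $(d+1)$-equivalence too. Its homotopy fibers are therefore $d$-connected.

The pullback of this map along the bundle $X\times U(n)\to X\times\ca{V}'$ is the map $Z_{\Gamma,\lambda}\to X\times U(n)$. By the invariance of $\rho$, the latter is also the pullback of $M_{\Gamma,\lambda}\to X\times(T\backslash U(n))$ and of $M'_{\Gamma,\lambda}\to X\times(U(n)/T)$. Pullback along a bundle does not change homotopy fibers, and the proposition follows.
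\end{proof}

\subsection{The index estimate}

\begin{defin}\label{defDense}
Let $0<\eps<1$. A spectrum $\lambda$ is \emph{$(\eps,N)$-dense} if the following hold. All its entries lie in $[-\eps,\eps]$, except that the last one is allowed to equal $1$. Every subinterval of $[-\eps,\eps]$ of length $\eps/N$ contains at least $N$ entries.
\end{defin}

\begin{prop}\label{propIndex}
There is $\delta\in(0,1)$, depending only on $G$ and $H$, with the following property. For every $\eps\in(0,\delta]$ there is $N$ such that, for every $(\eps,N)$-dense spectrum $\lambda$ of any length, all critical points of $|\phi_\lambda|^2$ on $\ca{V}$ with $0<|\phi_\lambda|\leqslant\delta$ have index at least $d+3$.
\end{prop}

We first describe the possible limits of critical points of bounded index, and show that there are none near the origin.

\begin{defin}\label{defConfig}
Put $s=3m^2$ and $z_0=1$. A \emph{configuration} consists of numbers $\eps\in(0,1)$, $\eta\geqslant0$ and $z_1,\ldots,z_s\in[-\eps,\eps]$, vectors $u_0,\ldots,u_s\in\Co^m$, a unit vector $X=(X_1,X_2)\in M_G^\perp\oplus M_H^\perp$, and a Hermitian matrix $Q_0$. With the notation
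\begin{gather}
\mu_i=\sum\nolimits_{j=0}^sz_j^iu_ju_j^*,\qquad C=\mu_2-\mu_1^2,\qquad\phi=(\pi_G\mu_1,\pi_HC),\notag\\
Q_1=X_1-X_2\mu_1-\mu_1X_2,\qquad Q(z)=Q_0+zQ_1+z^2X_2,\label{eqQ}
\end{gather}
these data must satisfy
\[
\mu_0=I,\qquad\phi=\eta X,\qquad Q(z_j)u_j=0\quad(0\leqslant j\leqslant s).
\]
A configuration is \emph{stable} if $Q(z)\succeq0$ for all $z\in[-\eps,\eps]$.
\end{defin}

Summing the equations $Q(z_j)u_ju_j^*=0$, we get
\begin{equation}\label{eqQzero}
Q_0=-Q_1\mu_1-X_2\mu_2.
\end{equation}
Together with $\mu_0=I$, this shows that the set of all configurations is bounded. The stable ones form a semialgebraic set.

\begin{lem}\label{lemStress}
For a stable configuration put $x_j=u_j^*Q'(z_j)u_j$, $1\leqslant j\leqslant s$. Then
\begin{enumerate}
\item $x_j=0$ if $|z_j|<\eps$, $x_j\leqslant0$ if $z_j=\eps$, and $x_j\geqslant0$ if $z_j=-\eps$;
\item at least one of $x_1,\ldots,x_s$ is nonzero.
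\end{enumerate}
\end{lem}

\begin{proof}
Let $j\geqslant1$ and $u\in\ker Q(z_j)$. The function $u^*Q(z)u$ is nonnegative on $[-\eps,\eps]$ and vanishes at $z_j$. This proves item~1. It also shows that the form $Q'(z_j)$ is semidefinite on $\ker Q(z_j)$.

Suppose that $x_1=\cdots=x_s=0$. Consider the matrix $W$ with entries
\[
W_{jl}=u_j^*\bigl(Q_1+(z_j+z_l)X_2\bigr)u_l,\qquad0\leqslant j,l\leqslant s.
\]
We have $(z_j-z_l)W_{jl}=u_j^*(Q(z_j)-Q(z_l))u_l=0$, so $W_{jl}=0$ if $z_j\neq z_l$. If $z_j=z_l$ and $j,l\geqslant1$, then $W_{jl}=u_j^*Q'(z_j)u_l$ vanishes by the Cauchy--Schwarz inequality for a semidefinite form. Thus only $W_{00}$ can be nonzero.

Let $E$ be the matrix with rows $u_j^*$, let $\Lambda=\diag(z_0,\ldots,z_s)$, and let $F=\Lambda E-E\mu_1$. As before, $E^*E=I$, $E^*F=0$ and $F^*F=C$. We have
\[
W=EQ_1E^*+\Lambda EX_2E^*+EX_2E^*\Lambda=EX_1E^*+FX_2E^*+EX_2F^*.
\]
Hence $W_{00}=\tr W=\tr X_1=0$, and so $W=0$. It follows that
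\[
X_1=E^*WE=0,\qquad X_2C=E^*WF=0.
\]
Now~\eqref{eqQzero} gives $Q_0=\mu_1X_2\mu_1$, that is,
\[
Q(z)=(z-\mu_1)X_2(z-\mu_1).
\]
Choosing $z\in[-\eps,\eps]$ outside the spectrum of $\mu_1$, we see that $X_2\succeq0$. But $X_2$ has zero diagonal, so $X_2=0$. This contradicts $|X|=1$.
\end{proof}

\begin{lem}\label{lemNoStable}
There is $\delta\in(0,1)$ such that no stable configuration has both $\eps\leqslant\delta$ and $\eta\leqslant\delta$.
\end{lem}

\begin{proof}
Otherwise the closure of the set of stable configurations contains a point with $\eps=\eta=0$. By the curve selection lemma, there is a real analytic arc starting at this point and consisting of stable configurations for $t>0$. By analyticity, for small $t>0$ we have $\dot\eps>0$ and $\dot\eta\geqslant0$. For the same reason each $z_j$, $j\geqslant1$, is identically $\eps$, or identically $-\eps$, or stays strictly between them.

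Since $\phi=\eta X$ and $|X|=1$, we have $\dot\eta=\langle X,\dot\phi\rangle$. Using $\dot\mu_0=0$ and $\dot z_0=0$, we obtain
\[
\dot\eta=\tr(Q_0\dot\mu_0+Q_1\dot\mu_1+X_2\dot\mu_2)=\sum_{j=0}^s2\operatorname{Re}\bigl(\dot u_j^*Q(z_j)u_j\bigr)+\sum_{j=1}^s\dot z_jx_j.
\]
The first sum vanishes. By Lemma~\ref{lemStress}, the second equals $-\dot\eps\sum_j|x_j|<0$. This contradicts $\dot\eta\geqslant0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propIndex}]
Take $\delta$ from Lemma~\ref{lemNoStable} and fix $\eps\leqslant\delta$. Let $\lambda$ be $(\eps,N)$-dense, and let $E$ be a critical point of $|\phi|^2$ with $\eta=|\phi(E)|\in(0,\delta]$. Put $X=\phi(E)/\eta$. Then $E$ is a critical point of $\langle X,\phi\rangle$ on $\ca{V}$. So there is a Hermitian Lagrange multiplier $Q_0$ such that $E$ is a critical point of
\[
\ca{L}=\tr\bigl(Q_0(\mu_0-I)+X_1\mu_1+X_2(\mu_2-\mu_1^2)\bigr)
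\]
on the space of all $n\times m$ matrices. With $Q$ defined by~\eqref{eqQ}, this means that $Q(\lambda_l)v_l=0$ for all $l$.

Let $\xi$ be a matrix with rows $\xi_l^*$ such that $d\mu_0(\xi)=d\mu_1(\xi)=d\mu_2(\xi)=0$ at $E$. These are at most $3m^2$ real linear conditions. They imply that $\xi$ is tangent to $\ca{V}$, that $d\phi(\xi)=0$, and that
\[
\ca{L}(E+t\xi)=\ca{L}(E)+t^2\sum\nolimits_l\xi_l^*Q(\lambda_l)\xi_l+O(t^4).
\]
Hence the Hessian of $|\phi|^2$ on $\ca{V}$ takes the value $4\eta\sum_l\xi_l^*Q(\lambda_l)\xi_l$ at $\xi$. Therefore
\begin{equation}\label{eqIndex}
\operatorname{index}(E)\geqslant\#\{l\mid Q(\lambda_l)\text{ has a negative eigenvalue}\}-3m^2.
\end{equation}

Next we turn $E$ into a configuration. Put $u_0=v_n$ if $\lambda_n=1$, and $u_0=0$ otherwise. The triples $(v_lv_l^*,\lambda_lv_lv_l^*,\lambda_l^2v_lv_l^*)$ with $|\lambda_l|\leqslant\eps$ lie in a real vector space of dimension $s=3m^2$. By Carath\'{e}odory's theorem for cones, their sum is a nonnegative combination of at most $s$ of them. Take the corresponding $\lambda_l$ as the numbers $z_j$, and suitable multiples of the corresponding $v_l$ as the vectors $u_j$, adding zero vectors if necessary. We get a configuration with the same $\mu_i$, $\eta$, $X$ and $Q$.

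Suppose that for every $N$ there is such a critical point of index less than $d+3$. A subsequence of the resulting configurations converges to a configuration with the given $\eps$ and with $\eta\leqslant\delta$. It is not stable by Lemma~\ref{lemNoStable}. So there is a fixed subinterval of $[-\eps,\eps]$ on which $Q(z)$ has a negative eigenvalue for all late terms of the subsequence. By~\eqref{eqIndex} their indices are eventually at least $N-3m^2$, a contradiction.
\end{proof}

\subsection{Comparison with a matrix of rank one}

\begin{con}\label{conRankOne}
Let $\mathbb{B}\subset\Co^R$ be the closed unit ball, and define $p\colon\ca{V}\to\mathbb{B}$ by $p(E)=v_n$. Let $\phi_0$ and $Y_0$ be the objects of Construction~\ref{conMoments} for the spectrum $(0,\ldots,0,1)$. Then $\phi_0=\psi\circ p$, where
\[
\psi(v)=\bigl(\pi_G(vv^*),\ (1-|v|^2)\,\pi_H(vv^*)\bigr).
\]
Define $\kappa\colon\mathbb{B}\to\Ro^{V_K}$ by $\kappa(v)_i=\sum_{j=1}^k|v_{(i,j)}|^2$. Its image is the simplex spanned by the origin and the basis vectors. Realize $K$ in the facet opposite to the origin, and let $K^+$ be the union of $K$ and the cone over $K_0$ with apex at the origin.

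The equation $\psi(v)=0$ says that the support of $v$ is a clique of $G$, and that it is a clique of $H$ if $|v|<1$. Since $K$ and $K_0$ are flag, $\psi^{-1}(0)=\kappa^{-1}(K^+)$.

As $K_0$ is contractible, $K$ is a deformation retract of $K^+$. The open star $\ca{N}$ of $K^+$ in the barycentric subdivision of the simplex retracts onto $K^+$. So there is a retraction $r\colon\ca{N}\to K$ whose restriction to $K^+$ is a homotopy equivalence. We put
\[
\rho=r\circ\kappa\circ p,
\]
wherever this is defined. This map is invariant under both tori.

Call $\eta>0$ \emph{small} if $\kappa$ maps $\{|\psi|<3\eta\}$ into $\ca{N}$, and the restrictions of $|\psi|^2$ to the interior and to the boundary of $\mathbb{B}$ have no critical values in $(0,9\eta^2)$. This condition does not involve $n$, and it holds for all $\eta$ close to zero.
\end{con}

\begin{lem}\label{lemCompare}
Let $\eta$ be small, and suppose that
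\begin{enumerate}
\item $|\phi_\lambda-\phi_0|<\eta$ on $\ca{V}$;
\item all critical points of $|\phi_\lambda|^2$ with $0<|\phi_\lambda|<2\eta$ have index at least $d+3$.
\end{enumerate}
Then $\rho\colon Y_\lambda\to K$ is a $(d+1)$-equivalence.
\end{lem}

\begin{proof}
The fiber $p^{-1}(v)$ consists of the $(n-1)\times m$ matrices $E'$ with $E'^*E'=I-vv^*$. It is $V_m(\Co^{n-1})$ or $V_{m-1}(\Co^{n-1})$. A fiber of $\kappa$ is a point or a product of spheres $S^{2k-1}$. All these spaces are $(d+1)$-connected, so $\rho\colon Y_0\to K$ is a $(d+1)$-equivalence by Proposition~\ref{propSmale}.

The last row of a unitary matrix can be moved in any direction tangent to the unit sphere of $\Co^n$. Hence $p$ sends a critical point of $|\phi_0|^2$ to a critical point of $|\psi|^2$ on the interior or on the boundary of $\mathbb{B}$. So $|\phi_0|^2$ has no critical values in $(0,9\eta^2)$. By Lemma~\ref{lemMorse}, the inclusions $Y_0\subset\{|\phi_0|<t\}$ are $(d+1)$-equivalences for $0<t\leqslant3\eta$.

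Hypothesis~1 gives the inclusions
\[
Y_\lambda\ \subset\ \{|\phi_0|<\eta\}\ \subset\ \{|\phi_\lambda|<2\eta\}\ \subset\ \{|\phi_0|<3\eta\}.
\]
By the previous paragraph, the composite of the last two is a $(d+1)$-equivalence. So is the composite of the first two, by hypothesis~2 and Lemma~\ref{lemMorse}. Thus the middle inclusion is both injective and surjective on $\pi_i$ for $i\leqslant d+1$, and all three inclusions are $(d+1)$-equivalences. The map $\rho$ is defined on the largest set, and is a $(d+1)$-equivalence there because its restriction to $Y_0$ is one. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Take $\delta$ from Proposition~\ref{propIndex} and a small $\eta\leqslant\delta/2$. Choose $L$ so large that $\eps=1/(2L-1)$ satisfies $4\sqrt{m}\,\eps<\eta$. Then take $N$ from Proposition~\ref{propIndex}. None of these choices depends on $n$.

For a spectrum as in item~1, apply the affine function which sends $n/2$ to $0$ and $\lambda_n$ to $1$. The result is $(\eps,N)$-dense once $n$ is large enough. Write $v=v_n$. In the operator norm,
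\[
\|\mu_1-vv^*\|\leqslant\eps,\qquad\|\mu_2-vv^*\|\leqslant\eps,\qquad\|\mu_1^2-(vv^*)^2\|\leqslant2\eps.
\]
Hence $|\phi_\lambda-\phi_0|\leqslant4\sqrt{m}\,\eps<\eta$. By Proposition~\ref{propIndex} and Lemma~\ref{lemCompare}, the map $\rho\colon Y_\lambda\to K$ is a $(d+1)$-equivalence. Proposition~\ref{propReduction} gives item~1 and its twin version.

For a spectrum as in item~2, apply $z\mapsto\eps(2z-n-1)/n$. For large $n$ the result is $(\eps,N)$-dense and lies entirely in $[-\eps,\eps]$. Now $|\phi_\lambda|\leqslant4\sqrt{m}\,\eps<\delta$ on the whole of $\ca{V}$. By Proposition~\ref{propIndex} and Lemma~\ref{lemMorse}, the inclusion $Y_\lambda\subset\ca{V}$ is a $(d+1)$-equivalence, so $Y_\lambda$ is $(d+1)$-connected. Proposition~\ref{propReduction}, with $X$ a point, gives item~2 and its twin version.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corGroups}]
For item~1, apply Theorem~\ref{thmMain} with $d=1$ to a complex $K$ with $\pi_1(K)\cong\Pi$.

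For item~2, such a $K$ can be built effectively from a finite presentation of $\Pi$. Enumerate the triples $(n,\lambda,\eta)$ with $\lambda$ and $\eta$ rational. For each triple, test whether $\lambda$ is generic for the graph of Construction~\ref{conGraph}, whether $\eta$ is small, and whether the two hypotheses of Lemma~\ref{lemCompare} hold. These are first-order statements about real numbers, so they are decidable. By the proof of Theorem~\ref{thmMain} and the density of rational generic spectra, some triple passes the test. For any triple that passes, $M_{\Gamma,\lambda}$ is connected and $\pi_1(M_{\Gamma,\lambda})\cong\Pi$. An algorithm for simple connectivity would therefore decide whether a finitely presented group is trivial. This is impossible by the Adian--Rabin theorem~\cite{Rabin}.
\end{proof}

\begin{rem}\label{remVariants}
The proof gives two more versions of Theorem~\ref{thmMain}. First, it holds for real symmetric matrices, with the real flag variety in place of $\Fl_n$. Indeed, for $k=d+3$ the real Stiefel manifolds and spheres that appear are still $(d+1)$-connected.

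Second, $Z_{\Gamma,\lambda}$ and $\rho$ are invariant under the right action of the block unitary group whose blocks are the fibers of $R\to V_K$, the sets $S_e$, and $S'$. Dividing by this group instead of $T$, we obtain the theorem for the submanifolds of partial flag varieties introduced in~\cite[Sec.~5]{ABcluster}, with the ambient partial flag variety in place of $\Fl_n$.
\end{rem}

\section{Isospectral manifolds of trees}\label{secTrees}

For a tree, the torus action can replace all off-diagonal entries of a matrix by their absolute values. We call a real tree-shaped matrix \emph{positive} if its entries on all edges are positive.

\subsection{Connectivity}

\begin{proof}[Proof of item~1 of Theorem~\ref{thmTrees}]
Root the tree. Call a positive matrix $A$ \emph{flexible} if it has simple spectrum $\nu$ and positive weights $w$, and every path $(\nu(t),w(t))$, $0\leqslant t<1$, of such data starting at $(\nu,w)$ comes from a path of positive matrices starting at $A$.

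We claim that flexible matrices are dense among positive ones. Let $\ca{G}_c$ be the function of Construction~\ref{conStar} for the branch at a child $c$ of the root. Then
\begin{equation}\label{eqRecursion}
1/\ca{G}(z)=z-a_0-\sum\nolimits_cb_c^2\,\ca{G}_c(z).
\end{equation}
By induction, we can perturb $A$ so that its branches are flexible and have disjoint spectra. Then $1/\ca{G}$ has $n-1$ finite poles, so $\ca{G}$ has $n$ poles. Along any path of data, $1/\ca{G}$ keeps $n-1$ simple real poles with negative residues, and they move continuously. Distribute them among the branches as at $t=0$. This determines $a_0$, the numbers $b_c>0$, and a path of data for each branch. These paths lift, which proves the claim.

Now we show, by induction on $n$, that every $A\in M_\Gamma$ lies in a compact connected isospectral subset of $M_\Gamma$ containing a diagonal matrix. The set of such $A$ is $T$-invariant. It is also closed, since a Hausdorff limit of compact connected sets is connected. So we may take $A$ flexible. Keep $\nu$ fixed and let $w(t)$ tend to $(1,0,\ldots,0)$. Then
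\[
\sum\nolimits_cb_c^2=\sum\nolimits_pw_p\nu_p^2-\Bigl(\sum\nolimits_pw_p\nu_p\Bigr)^2\to0.
\]
So the closure of the lifted path contains a matrix in which the root is detached, and the induction hypothesis applies to its branches. Finally, all diagonal matrices lie in one component of $M_{\Gamma,\lambda}$ by~\cite[Sec.~2.4]{ABcluster}.
\end{proof}

\subsection{Retracts which survive perturbation}

By a \emph{system} we mean a smooth map $\Psi\colon\Omega\to\Ro^b$ on an open subset of a Euclidean space, written as the list of equations $\Psi=0$.

\begin{defin}\label{defCarry}
A system \emph{carries} a finite pointed complex $X$ if there are maps $j\colon X\to\Psi^{-1}(0)$ and $r\colon\Psi^{-1}(0)\to X$ such that $r\circ j\simeq\id_X$, the differential $d\Psi$ is surjective along $j(X)$, and $r$ sends the complement of some compact set to the base point.
\end{defin}

This property depends only on the zero set and its subset of regular points. So it is preserved by changes of variables, and by eliminating a variable through an equation which expresses it in terms of the others. If the restriction of $\Psi$ to an open subset carries $X$, then so does $\Psi$: extend $r$ by the base point.

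\begin{lem}\label{lemStable}
Suppose that $\Psi$ carries $X$. Let $\Psi_t$ be systems such that each compact subset of $\Omega$ lies in the domain of $\Psi_t$ for small $t$, and $\Psi_t\to\Psi$ in $C^1$ on it as $t\to0$. Then $\Psi_t$ carries $X$ for small $t$.
\end{lem}

\begin{proof}
Choose open sets $\Omega_1\Subset\Omega_2\Subset\Omega$ such that $\Omega_1$ contains $j(X)$ and the compact set of Definition~\ref{defCarry}. Consider the map equal to $r$ on $\Psi^{-1}(0)\cap\overline{\Omega}_2$ and to the base point on $\overline{\Omega}_2\setminus\Omega_1$. Since $X$ is an absolute neighborhood retract, this map extends to a neighborhood of its domain in $\overline{\Omega}_2$. For small $t$ the neighborhood contains $\Psi_t^{-1}(0)\cap\overline{\Omega}_2$. Restricting, and extending by the base point, we get $r_t\colon\Psi_t^{-1}(0)\to X$.

The implicit function theorem, applied in the normal spaces to $\Psi^{-1}(0)$ along $j(X)$, gives maps $j_t$ from $X$ to the regular part of $\Psi_t^{-1}(0)$ which tend to $j$ uniformly. Then $r_t\circ j_t$ is uniformly close to $r\circ j$, and hence homotopic to it.
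\end{proof}

\begin{lem}\label{lemHypersurface}
Let $K$ be a nonempty simplicial complex with vertices in $\{1,\ldots,m\}$, $m\geqslant2$. There is a polynomial $h$ on $\Ro^m$ of degree at most $2m$ such that, for all $q,q'\geqslant1$, the equation
\begin{equation}\label{eqHypersurface}
h(x)+|\zeta_+|^2-|\zeta_-|^2=0,\qquad\zeta_+\in\Ro^{q'},\quad\zeta_-\in\Ro^q,
\end{equation}
carries $\Sigma^qK$.
\end{lem}

\begin{proof}
Put $h_0=(|x|^2-1)^2+\sum_{\sigma\notin K}\prod_{i\in\sigma}x_i^2$, the sum being over the non-faces of $K$. The map $x\mapsto(x_1^2,\ldots,x_m^2)$ sends $h_0^{-1}(0)$ to $K$. Since $h_0$ is proper, it extends to a map $r_0\colon\{h_0\leqslant2c\}\to K$ for some $c\in(0,1)$. Take $h=h_0-c$.

Write $\Sigma^qK=K\wedge(D^q/\partial D^q)$, where $D^q$ is the unit disc. The part of the hypersurface~\eqref{eqHypersurface} where $|\zeta_-|^2\leqslant c$ is compact, and $h_0\leqslant2c$ on it. Put $r=r_0(x)\wedge(\zeta_-/\sqrt{c})$ on this part, and send the rest to the base point.

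The join $K*S^{q-1}$ is obtained from $K\times D^q$ by collapsing $K\times\{\omega\}$ for each $\omega\in\partial D^q$. Define $j$ on the join by sending $(y,\omega)$ to
\[
x=(1-|\omega|)(\sqrt{y_1},\ldots,\sqrt{y_m}),\quad\zeta_-=2\omega,\quad\zeta_+=\bigl(\sqrt{c+4|\omega|^2-h_0(x)},0,\ldots,0\bigr).
\]
Here $h_0(x)=|\omega|^2(2-|\omega|)^2\leqslant4|\omega|^2$. So $\zeta_+\neq0$, and $j$ takes values in regular points. In the formula for $r\circ j$, move the factor $1-|\omega|$ linearly to $1$, and then move the factor $2/\sqrt{c}$ to $1$. This is a homotopy from $r\circ j$ to the map $(y,\omega)\mapsto y\wedge\omega$. The latter collapses an embedded disc, so it is a homotopy equivalence. It remains to compose $j$ with a homotopy inverse.
\end{proof}

For a tree $\Gamma$, the \emph{isospectral system} is the system $\Spec A=\lambda$ on the set of positive $\Gamma$-shaped matrices with simple spectrum. Suppose that it carries $X$. Then $X$ is a homotopy retract of $M_{\Gamma,\lambda}$. Indeed, replace the off-diagonal entries of a matrix by their absolute values and apply $r$; if the entry on some edge vanishes, use the base point. This map is continuous because $r$ has compact support. By Lemma~\ref{lemStable}, the same conclusion holds for all nearby spectra. So it is enough to reach~\eqref{eqHypersurface} from an isospectral system by a sequence of limits.

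\subsection{The universal tree}

Fix $m\geqslant2$.

\begin{con}\label{conTree}
For a vector $c=(c_1,\ldots,c_{m+1})$ with positive coordinates of sum $1$, consider the function $(1+c_1x_1+\cdots+c_mx_m)^{-1}$. Its Taylor coefficients at the origin are nonzero multiples of pairwise distinct monomials in $c_1,\ldots,c_m$. Hence, as $c$ varies, its Taylor polynomials of degree $2m$ span all polynomials of degree at most $2m$. Choose vectors $(c_{\alpha i})_i$, $\alpha=1,\ldots,N_0$, which give a basis. Put $N=2N_0$, and repeat the list: $c_{\alpha+N_0,i}=c_{\alpha i}$. For $1\leqslant\alpha\leqslant N$ let
\[
f_\alpha(x)=\Bigl(1+\sum_{i=1}^mc_{\alpha i}x_i\Bigr)^{-1},\qquad\gamma^0_\alpha=\begin{cases}1,&\alpha\leqslant N_0,\\-1,&\alpha>N_0.\end{cases}
\]
Thus $\sum_\alpha\gamma^0_\alpha f_\alpha=0$.

Take a star $\Delta$ with $N(m+2)$ vertices and stars $\Delta_0,\ldots,\Delta_{m+1}$ with $N$ vertices each, all with numbered leaves. Join the center of $\Delta$ to the centers of all $\Delta_i$, and call the resulting tree $\Gamma'$. We mark some leaves $\ell$ and give each of them a value $\theta_\ell$.
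\begin{enumerate}
\item In $\Delta$, for $\alpha=1,\ldots,N$, mark the leaf number $(\alpha-1)(m+2)+1$, with value $\theta_\alpha=\alpha$.
\item In $\Delta_0$, mark the leaf number $N_0$, with a value $\theta_0\in(N_0,N_0+1)$.
\item In $\Delta_i$, $i\geqslant1$, mark all leaves. The $j$-th leaf gets a value $\theta_{ij}\in(j,j+1)$ such that
\begin{equation}\label{eqGeneric}
\sum\nolimits_\alpha\frac{\gamma^0_\alpha c_{\alpha i}}{\theta_{ij}-\alpha}\neq0.
\end{equation}
\end{enumerate}
Condition~\eqref{eqGeneric} excludes finitely many numbers, so all values can be chosen distinct. The tree $\Gamma$ is obtained from $\Gamma'$ by replacing each marked leaf with two leaves attached to the same vertex. It has diameter four and depends only on $m$.
\end{con}

\begin{proof}[Proof of item~2 of Theorem~\ref{thmTrees}]
We pass to a limit four times. Each limit is in the sense of Lemma~\ref{lemStable}.

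\textbf{I. Doubled leaves.} Let the two copies of a marked leaf have diagonal entries $a,a'$ and edge entries $b\cos\varphi$, $b\sin\varphi$, where $b>0$ and $0<\varphi<\pi/2$. In their coordinate plane pass to the basis $(\cos\varphi,\sin\varphi)$, $(\sin\varphi,-\cos\varphi)$. The first vector is coupled to the rest of the tree with entry $b$, and the second is not coupled to it. The diagonal block becomes
\[
\begin{pmatrix}e+\xi\beta&\xi\\\xi&e\end{pmatrix},\qquad e=a\sin^2\varphi+a'\cos^2\varphi,\quad\xi=\tfrac12(a-a')\sin2\varphi,\quad\beta=2\cot2\varphi.
\]
The map $(a,a',\varphi)\mapsto(e,\xi,\beta)$ is a diffeomorphism onto $\Ro^3$. Substitute $\xi=tu$, $\beta=v/t$ and let $t\to0$. The block tends to $\diag(e+uv,e)$, so the second vector splits off with eigenvalue $e$.

Let $\lambda'$ be a simple spectrum for $\Gamma'$ which avoids all $\theta_\ell$, and let $\lambda=\lambda'\cup\{\theta_\ell\}$. Restrict to the open set where each $e_\ell$ is near $\theta_\ell$ and the other eigenvalues of the limit matrix are near $\lambda'$. There the isospectral system of $(\Gamma,\lambda)$ converges to a system which contains the equations $e_\ell=\theta_\ell$. It is equivalent to
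\begin{equation}\label{eqSysOne}
\Spec A'=\lambda',\qquad a_\ell=\theta_\ell+s_\ell\quad\text{for all marked }\ell.
\end{equation}
Here $A'$ is a positive $\Gamma'$-shaped matrix, $a_\ell$ is its entry at the leaf $\ell$, and $s_\ell$ abbreviates the product $u_\ell v_\ell$ of two new real variables.

\textbf{II. Weak coupling of the stars.} Fix a small $\eps>0$ and positive numbers $g_{\alpha i}$ for $1\leqslant\alpha\leqslant N$, $0\leqslant i\leqslant m+1$. Put
\[
\nu_{\alpha0}=\alpha-\eps,\qquad\nu_{\alpha i}=\alpha+i\eps\quad(i\geqslant1),\qquad\lambda'=\{\nu_{\alpha i}\pm\sigma g_{\alpha i}\},
\]
where $\sigma\to0$. We use the coordinates of Construction~\ref{conStar} on each star. Let the block $\Delta$ have eigenvalues $\nu_{\alpha i}+\sigma g_{\alpha i}y_{\alpha i}$ and weights $w_{\alpha i}$, indexed by all pairs $(\alpha,i)$. Let the block $\Delta_i$ have eigenvalues $\nu_{\alpha i}+\sigma g_{\alpha i}y'_{\alpha i}$ and weights $w'_{\alpha i}$, indexed by $\alpha$. Let the edge between their centers have entry $\sigma\sqrt{t_i}$, with $t_i>0$.

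In an eigenbasis of the blocks we have $A'=D+\sigma W$. Here $D$ is diagonal and has each $\nu_{\alpha i}$ as a double eigenvalue, while $W$ does not depend on $\sigma$. Let $P$ be the spectral projector of $A'$ for the two eigenvalues near $\nu_{\alpha i}$. The matrix $\sigma^{-1}P(A'-\nu_{\alpha i})P$ extends smoothly to $\sigma=0$. There it equals the compression of $W$ to the eigenspace of $D$, which is
\[
\begin{pmatrix}g_{\alpha i}y_{\alpha i}&\sqrt{t_iw_{\alpha i}w'_{\alpha i}}\\\sqrt{t_iw_{\alpha i}w'_{\alpha i}}&g_{\alpha i}y'_{\alpha i}\end{pmatrix}.
\]
In the limit, the equation $\Spec A'=\lambda'$ says that this matrix has eigenvalues $\pm g_{\alpha i}$. After eliminating $y'_{\alpha i}=-y_{\alpha i}$, the limit of~\eqref{eqSysOne} is
\begin{equation}\label{eqSysTwo}
t_iw_{\alpha i}w'_{\alpha i}=g_{\alpha i}^2(1-y_{\alpha i}^2),\qquad a_\ell=\theta_\ell+s_\ell.
\end{equation}
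The entries $a_\ell$ are now computed from the weights and the fixed eigenvalues $\nu_{\alpha i}$.

\textbf{III. Clustering of eigenvalues.} Replace $w$ by $t_{m+1}w$ and $t_i$ by $t_i/t_{m+1}$. Then absorb $t_0$ into the weights $w'_{\alpha0}$. After this, $w_{\alpha i}$ and $w'_{\alpha0}$ are independent positive variables, and $t_0=t_{m+1}=1$ in~\eqref{eqSysTwo}. Write $1/t_i=1+x_i$ for $1\leqslant i\leqslant m$, and put $x_{m+1}=0$.

Each $\theta_\ell$ lies in the same spectral gap of its star as $a_\ell$. By Construction~\ref{conStar}, after multiplying the variables $v_\ell$ by positive functions of the weights, the leaf equations of $\Delta$ and $\Delta_0$ become
\begin{equation}\label{eqLinear}
\eps\sum_{\beta,i}\frac{w_{\beta i}}{\alpha-\nu_{\beta i}}=s_\alpha\quad(1\leqslant\alpha\leqslant N),\qquad\sum_\alpha\frac{w'_{\alpha0}}{\theta_0-\nu_{\alpha0}}=s_0.
\end{equation}
For $i\geqslant1$, the leaf equations of $\Delta_i$ determine its weights by~\eqref{eqStar}:
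\[
w'_{\alpha i}=\prod\nolimits_j(\nu_{\alpha i}-\theta_{ij}-s_{ij})\Big/\prod\nolimits_{\beta\neq\alpha}(\alpha-\beta).
\]
Let $\eps\to0$. The equations~\eqref{eqLinear} tend to
\[
w_{\alpha0}=s_\alpha+\sum_{i=1}^{m+1}\frac{w_{\alpha i}}{i},\qquad\sum_\alpha\frac{w'_{\alpha0}}{\theta_0-\alpha}=s_0,
\]
and for $i\geqslant1$ we get $w'_{\alpha i}=\overline{w}_{\alpha i}\prod_j\bigl(1+s_{ij}/(\theta_{ij}-\alpha)\bigr)$, with constants $\overline{w}_{\alpha i}>0$.

Given a vector $\gamma$ close to $\gamma^0$, choose the positive numbers $g_{\alpha i}$ by
\[
g_{\alpha0}^2=\gamma_\alpha(\theta_0-\alpha),\qquad g_{\alpha i}^2=i\,c_{\alpha i}\overline{w}_{\alpha i}\quad(i\geqslant1).
\]
Now eliminate $w_{\alpha i}$ for $i\geqslant1$, then $w_{\alpha0}$, and then $w'_{\alpha0}$. One equation remains:
\begin{equation}\label{eqSysThree}
\Phi_\gamma(x,\zeta)=\sum_{\alpha=1}^N\frac{\gamma_\alpha(1-y_{\alpha0}^2)}{\displaystyle s_\alpha+\sum_{i=1}^{m+1}c_{\alpha i}(1+x_i)(1-y_{\alpha i}^2)\prod_j\Bigl(1+\frac{s_{ij}}{\theta_{ij}-\alpha}\Bigr)^{-1}}-s_0=0.
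\end{equation}
Here $x\in\Ro^m$, and $\zeta$ denotes the collection of all variables $y_{\alpha i},u_\ell,v_\ell$. We consider~\eqref{eqSysThree} on a neighborhood of the origin where all eliminated variables are positive.

\textbf{IV. Rescaling at the origin.} The function $\Phi_\gamma$ depends on $\zeta$ only through the quadratic expressions $y_{\alpha i}^2$ and $s_\ell=u_\ell v_\ell$. Therefore
\[
\Phi_\gamma(x,\zeta)=\sum\nolimits_\alpha(\gamma_\alpha-\gamma^0_\alpha)f_\alpha(x)+\ca{Q}(\zeta)+O\bigl(|\zeta|^2(|x|+|\zeta|+|\gamma-\gamma^0|)\bigr),
\]
with an analytic remainder, where
\[
\ca{Q}=-s_0+\sum_\alpha\gamma^0_\alpha\Bigl(-y_{\alpha0}^2-s_\alpha+\sum_{i\geqslant1}c_{\alpha i}y_{\alpha i}^2+\sum_{i\geqslant1}\sum_j\frac{c_{\alpha i}s_{ij}}{\theta_{ij}-\alpha}\Bigr).
\]
By~\eqref{eqGeneric}, every $y_{\alpha i}^2$ and every $u_\ell v_\ell$ has a nonzero coefficient. So $\ca{Q}$ is a nondegenerate indefinite quadratic form. Let $q$ be its index; it does not depend on $K$.

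Let $h$ be the polynomial of Lemma~\ref{lemHypersurface}. For $\tau>0$ the polynomial $\tau^{2m+2}h(x/\tau)$ has coefficients $O(\tau^2)$. By Construction~\ref{conTree}, it is the Taylor polynomial of degree $2m$ of $\sum_\alpha(\gamma_\alpha-\gamma^0_\alpha)f_\alpha$ for some $\gamma=\gamma(\tau)=\gamma^0+O(\tau^2)$. The Taylor remainder is $O(\tau^2|x|^{2m+1})$. Hence
\[
\tau^{-2m-2}\,\Phi_{\gamma(\tau)}(\tau x,\tau^{m+1}\zeta)\longrightarrow h(x)+\ca{Q}(\zeta)\qquad\text{as }\tau\to0,
\]
in $C^1$ on compact sets. After a linear change of $\zeta$, the limit is~\eqref{eqHypersurface}, which carries $\Sigma^qK$.

We now apply Lemma~\ref{lemStable} to the four limits in reverse order. Fix $\tau$ such that~\eqref{eqSysThree} carries $\Sigma^qK$; this fixes the numbers $g_{\alpha i}$. Then fix $\eps$ such that~\eqref{eqSysTwo} carries it. Then fix $\sigma$ such that~\eqref{eqSysOne} carries it and $\lambda'$ is simple and avoids all $\theta_\ell$. By step~I, the isospectral system of $\Gamma$ with $\lambda=\lambda'\cup\{\theta_\ell\}$ carries $\Sigma^qK$. This proves the theorem.
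\end{proof}

Theorem~\ref{thmTrees} is weaker than Theorem~\ref{thmMain} in two respects. It produces a retract without identifying the rest of the manifold, and the suspension destroys the fundamental group.

\begin{probl}
Which groups are fundamental groups of isospectral matrix manifolds of trees? Is this group determined by the tree alone?
\end{probl}

Theorem~\ref{thmMain} shows that a description of $M_{\Gamma,\lambda}$ in terms of $\Cl_\Gamma$ can exist only for special classes of graphs, such as indifference graphs and stars.

\begin{probl}
Characterize the graphs $\Gamma$ for which the homotopy type of $M_{\Gamma,\lambda}$ is the same for all generic $\lambda$.
\end{probl}

\end{document}
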